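\documentclass[letterpaper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{eg}[thm]{Example}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim}{Claim}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\epsilon{\varepsilon}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
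\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ld}{ld}

\title{Deformations and local plurigenera of non-isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that local plurigenera are upper semicontinuous in flat families of pairs, without assuming that the singularities are isolated, normal or $\Q$-Gorenstein. This holds for every condition on pole orders from the logarithmic one to the regular one, and it fails beyond that range. The case of vanishing plurigenera generalizes the theorems of Sato--Takagi on deformations of klt and slc singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over the field $\C$ of complex numbers. By theorems of Esnault--Viehweg \cite{EV} and Ishii (see \cite{Ish} and the account in \cite{ST}), klt and lc surface singularities stay in their class under deformation. In higher dimensions the nearby fibers need not be $\Q$-Gorenstein, and Sato--Takagi \cite{ST} used the discrepancies of de Fernex--Hacon \cite{dFH} to deal with this. They proved two theorems on proper flat families. If one fiber is valuatively klt, then a general fiber is valuatively klt. If the base is a smooth curve, the total space is normal and one fiber is slc, then a general fiber is valuatively lc.

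Both theorems say that the vanishing of certain sheaves passes from the special fiber to the general one. In this paper we bound the size of these sheaves when the special fiber has arbitrarily bad singularities.

Let $\Delta$ be an effective $\Q$-Weil divisor on a normal variety $X$. Let $m\ge 1$ and $0\le k\le m$ be integers such that $m\Delta$ is integral. We set
\[
\sQ_{m,k}(X,\Delta):=\sO_X(m(K_X+\Delta))/\sN_{m,k}(X,\Delta),
\]
where $\sN_{m,k}(X,\Delta)$ consists of the $m$-canonical forms with a pole of order at most $m-k$ along every prime divisor over $X$. If $X$ is not normal, we use its normalization and add the conductor to the boundary. The pair is valuatively (s)lc if and only if all the sheaves $\sQ_{m,0}$ vanish. It is valuatively klt if and only if all the sheaves $\sQ_{m,m\epsilon}$ vanish for some rational $\epsilon>0$. We define the \emph{local plurigenus} at a closed point $x$ to be the ordered pair
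\[
p_{m,k}(X,\Delta;x):=\bigl(\dim \sQ_{m,k}(X,\Delta)_x,\ e(\sQ_{m,k}(X,\Delta)_x)\bigr),
\]
where $e$ is the Hilbert--Samuel multiplicity, and we order such pairs lexicographically. For a normal isolated singularity with $\Delta=0$, this is just a length. For $k=0$, $1$ and $m$ it is then the plurigenus $\lambda_m$ of Morales, $\delta_m$ of Watanabe and $\gamma_m$ of Kn\"oller, respectively (see \cite{Ful}).

A \emph{family of pairs} is a flat family with reduced equidimensional fibers which are Gorenstein in codimension one, together with an effective $\Q$-divisor that can be restricted to the fibers (Definition \ref{family}). The base is arbitrary, and no $\Q$-Gorenstein condition is imposed on the fibers or on the total space.

\begin{thmA}[Theorem \ref{usc}]
Let $f:(X,\Delta)\to T$ be a family of pairs. Let $m\ge1$ and $0\le k\le m$ be integers such that $m\Delta$ is integral.
\begin{enumerate}[label=\textup{(\arabic*)}]
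\item The function $x\mapsto p_{m,k}(X_{f(x)},\Delta_{f(x)};x)$ on $X$ is constructible and upper semicontinuous.
\item If $f$ is projective, then the Hilbert polynomial of $\sQ_{m,k}(X_t,\Delta_t)$ is a constructible and upper semicontinuous function of $t\in T$.
\end{enumerate}
\end{thmA}

The range $k\le m$ is optimal: semicontinuity fails for $k=m+1$, already in families of Du Val singularities (Example \ref{sharp}).

The closest earlier result is the upper semicontinuity of $\delta_m$ for normal isolated singularities, due to Ishii \cite{Ish} and, for $m=1$, to Elkik \cite{Elk}. When $k=m$, $\Delta=0$ and the fibers are normal, Theorem A can be deduced from the extension theorems of Kawamata \cite{Kwm} and Nakayama \cite{Nak}. Koll\'ar \cite{Kol15} has related numerical criteria for simultaneous canonical modifications, whose lc analogues require a log $\Q$-Gorenstein total space.

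We next turn to the case of vanishing plurigenera. Let $\ld_x(X,\Delta)\in\{-\infty\}\cup[0,1]$ be the largest $\epsilon\in[0,1]$ that bounds from below the valuative log discrepancies of all divisors whose center contains $x$ (Definition \ref{def ld}).

\begin{thmB}[Corollary \ref{lsc}]
For every family of pairs $f:(X,\Delta)\to T$, the function $x\mapsto\ld_x(X_{f(x)},\Delta_{f(x)})$ is lower semicontinuous and takes finitely many values. In particular, the points at which the fibers are valuatively klt form a Zariski open subset of $X$, and so do the points at which they are valuatively slc.
\end{thmB}

The two theorems of \cite{ST} recalled above are special cases. In the slc case, Theorem B also removes three assumptions made there: that the special fiber is log $\Q$-Gorenstein, that the base is a curve, and that the special fiber of the normalized total space satisfies $(S_2)$. As reported in \cite{ST}, Koll\'ar had removed the last one when the special fiber is slc. For log $\Q$-Gorenstein total spaces, Theorem B follows from inversion of adjunction (\cite{Kwk}, \cite{BCHM}). See \cite{GNS} for recent work on the finer minimal log discrepancies in that setting.

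The difficulty in Theorem A is that a pluricanonical form on the special fiber need not extend to the total space, even if it has logarithmic poles. Our main tool is a restriction theorem (Theorem \ref{restriction}) saying that \emph{if a form extends at all, then it has an extension with the same bound on its poles}. This holds for an arbitrary reduced divisor on a normal variety. For $k=0$ we improve a given extension step by step, using Ambro's injectivity theorem. A single step is close to the arguments of \cite[Section 6]{Amb} and \cite{KS}, and the iteration is an algebraic analogue of the proof of the $L^{2/m}$ extension theorem in \cite{BP}. For $k>0$ we apply vanishing on a relative minimal model, in the spirit of \cite{Kwm} and \cite{HM}. The given extension is used there to control the new divisors that appear on the special fiber.

\begin{notation}
All schemes are separated and of finite type over $\C$. Points are closed unless they are called generic. A normal variety is equidimensional but may be disconnected, and resolutions are projective. A function on a scheme is \emph{constructible} if it is constant on each member of a finite partition into locally closed subsets. Polynomials are ordered by their values at large integers. The zero module has $(\dim,e)=(0,0)$.
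\end{notation}

\section{Preliminaries}

\subsection{Pluricanonical forms}
Let $X$ be a normal variety of positive dimension. An \emph{$m$-form} on $X$ is a rational section $\sigma$ of $\omega_X^{\otimes m}$. It is also an $m$-form on every birational model of $X$. For a prime divisor $E$ over $X$, we set
\[
A_E(\sigma):=\ord_E(\sigma)+m,
\]
which is $+\infty$ if $\sigma$ vanishes on the component over which $E$ lies.

\begin{setting}\label{setting}
Let $S$ be a reduced divisor on $X$, possibly zero. Let $\Delta$ be an effective $\Q$-Weil divisor having no common component with $S$. Let $m\ge 1$ and $0\le k\le m$ be integers such that $m\Delta$ is integral.
\end{setting}

\begin{defn}
In Setting \ref{setting}, $\sM_m(X,S+\Delta)$ denotes the sheaf of $m$-forms $\sigma$ such that $\Div_X(\sigma)+m(S+\Delta)\ge0$. Its subsheaf $\sN^S_{m,k}(X,S+\Delta)$ is defined on an open subset $V$ by requiring that $A_E(\sigma)\ge k$ for every prime divisor $E$ over $V$ other than the components of $S$. The quotient is denoted by $\sQ^S_{m,k}(X,S+\Delta)$. We omit $S$ when it is zero.
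\end{defn}

Let $g:Y\to X$ be a log resolution of $(X,S+\Delta)$ on which the strict transform $S_Y$ of $S$ is smooth. For $\epsilon\in[0,1]$, write $\Delta=\sum d_iD_i$ with distinct prime divisors $D_i$, and set
\begin{equation}\label{B}
B_\epsilon:=\sum_i\min\{d_i,1-\epsilon\}\,g^{-1}_*D_i+(1-\epsilon)\sum_{E\ g\text{-exceptional}}E.
\end{equation}

\begin{lem}\label{resolution}
We have
\[
\sN^S_{m,k}(X,S+\Delta)=g_*\sO_Y(m(K_Y+S_Y+B_{k/m})).
\]
In particular, this sheaf is coherent. A germ $\sigma\in\sM_m(X,S+\Delta)_x$ belongs to it if and only if $A_E(\sigma)\ge k$ for every prime divisor $E\not\subseteq S_Y$ on $Y$ with $x\in g(E)$.
\end{lem}

\begin{proof}
The inclusion $\subseteq$ is clear from the definitions. Let $\sigma$ be a section of the right-hand side. Then $A_E(\sigma)/m$ is at least the log discrepancy of $E$ with respect to $(Y,S_Y+B_{k/m})$. This pair is log smooth, $S_Y$ is smooth, and the coefficients of $B_{k/m}$ are at most $1-k/m$. By \cite[Corollary 2.31]{KM}, the log discrepancy is therefore at least $k/m$ unless $E$ is a component of $S_Y$. The last assertion restates the equality at $x$.
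\end{proof}

\begin{defn}\label{def ld}
The \emph{valuative log discrepancy} of a prime divisor $E$ over $X$ is
\[
A_E(X,\Delta):=\inf_{m,\sigma}\frac{A_E(\sigma)}{m},
\]
where $m\Delta$ is integral and $\sigma$ runs through the stalk of $\sM_m(X,\Delta)$ at the generic point of the center of $E$. For $x\in X$, we set
\[
\ld_x(X,\Delta):=\sup\{\epsilon\in[0,1]\mid A_E(X,\Delta)\ge\epsilon\text{ whenever the center of $E$ contains $x$}\},
\]
with $\sup\emptyset=-\infty$.
\end{defn}

In the notation of \cite{ST}, we have $A_E(X,\Delta)=1+a^+_E(X,\Delta)$. Thus $(X,\Delta)$ is \emph{valuatively lc} (resp.\ \emph{valuatively klt}) at $x$ when $A_E(X,\Delta)\ge0$ (resp.\ $>0$) for every $E$ whose center contains $x$.

\begin{lem}\label{ld vs Q}
For a rational number $\epsilon\in[0,1]$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\ld_x(X,\Delta)\ge\epsilon$.
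\item $A_E(X,\Delta)\ge\epsilon$ for every prime divisor $E$ on $Y$ with $x\in g(E)$.
\item $\sQ_{m,m\epsilon}(X,\Delta)_x=0$ for all sufficiently divisible $m$.
\end{enumerate}
When they hold, \textup{(c)} holds for every $m$ with $m\epsilon$ and $m\Delta$ integral. Moreover, $(X,\Delta)$ is valuatively lc \textup(resp.\ klt\textup) at $x$ if and only if $\ld_x(X,\Delta)\ge0$ \textup(resp.\ $>0$\textup).
\end{lem}

\begin{proof}
Clearly (a) implies (b), and (b) implies the vanishing for every such $m$ by Lemma \ref{resolution}. Since $A_E(\sigma^r)=rA_E(\sigma)$, the infimum defining $A_E(X,\Delta)$ can be taken over sufficiently divisible $m$. Hence (c) implies (a). The assertion on valuatively klt pairs follows from (b), because $A_E(X,\Delta)=1$ for all but finitely many $E$ on $Y$.
\end{proof}

\subsection{Families of pairs}

\begin{defn}\label{family}
A \emph{family of pairs} $f:(X,\Delta)\to T$ consists of the following data.
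\begin{enumerate}[label=(\roman*)]
\item A flat morphism $f:X\to T$ whose fibers are reduced of pure dimension $n\ge1$.
\item An open subset $U\subseteq X$ such that, for every $t\in T$, the fiber $U_t$ is Gorenstein and $X_t\setminus U_t$ has codimension at least two in $X_t$.
\item A finite sum $\Delta=\sum d_iD_i$, where $d_i\in\Q_{\ge0}$ and each $D_i$ is an effective Cartier divisor on $U$ that is flat over $T$.
\end{enumerate}
We say that $m\Delta$ is integral if all the $md_i$ are integers. A \emph{pair} is a family of pairs over a point.
\end{defn}

Families of pairs are stable under base change. If $T$ is smooth and irreducible, then the total space is itself a pair. If moreover the fibers are normal, then we may take $U$ to be the smooth locus of $f$, and $\Delta$ may be any effective $\Q$-Weil divisor that contains no component of a fiber. The deformations of slc pairs over smooth curves considered in \cite{ST} are families of pairs near the special fiber.

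Let $(X,\Delta)$ be a pair with normalization $\nu:X^\nu\to X$. Let $\Delta^\nu$ be the sum of the conductor divisor and the pullback of $\Delta$. Then $K_{X^\nu}+\Delta^\nu=\nu^*(K_X+\Delta)$ over $U$. We define $\sM_m(X,\Delta)$, $\sN_{m,k}(X,\Delta)$ and $\sQ_{m,k}(X,\Delta)$ by pushing forward the corresponding sheaves of $(X^\nu,\Delta^\nu)$, and we set
\[
\ld_x(X,\Delta):=\min_{\nu(y)=x}\ld_y(X^\nu,\Delta^\nu).
\]
As in \cite{ST}, the pair is \emph{valuatively slc} at $x$ if this number is nonnegative. We call it valuatively klt at $x$ if this number is positive.

\subsection{Injectivity, minimal models and volumes}
Besides the relative Kawamata--Viehweg vanishing theorem and basic facts on adjunction, we use the following results.

\begin{thm}[{\cite[Theorem 2.3]{Amb}, \cite[Theorem 1.4]{Fuj}}]\label{injectivity}
Let $Y$ be a smooth projective variety and $B$ a $\Q$-divisor on $Y$ with simple normal crossing support and coefficients in $[0,1]$. Let $L$ and $N$ be divisors such that $L\sim_\Q K_Y+B$, $N\ge0$ and $\Supp N\subseteq\Supp B$. Then $H^q(Y,\sO_Y(L))\to H^q(Y,\sO_Y(L+N))$ is injective for every $q$.
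\end{thm}

\begin{thm}[{\cite[Corollary 1.4.2]{BCHM}}]\label{mmp}
Let $(Y,B)$ be a $\Q$-factorial klt pair and $Y\to X$ a projective birational morphism of normal quasi-projective varieties. Then some $(K_Y+B)$-MMP over $X$ terminates with a $\Q$-factorial minimal model.
\end{thm}

The next theorem is needed only in Section \ref{section ld}.

\begin{thm}\label{volumes}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \textup{(\cite[Theorem 1.8 (3)]{HMX})} Let $(Y,B)$ be projective and log smooth over a smooth irreducible variety $T$, where $B$ is a $\Q$-divisor with coefficients in $[0,1]$. Then $\vol(K_{Y_t}+B_t)$ is independent of $t$.
\item \textup{(\cite[Theorem A]{BFJ}, \cite[Theorem 11.4.9]{Laz})} On the big cone of a smooth irreducible projective $n$-fold, $\vol^{1/n}$ is differentiable and concave.
\item \textup{(\cite[Theorem B]{FKL})} Let $D$ be a big $\Q$-divisor and $G$ an effective $\Q$-divisor on such a variety. Then $\vol(D+G)=\vol(D)$ if and only if $h^0(\lfloor m(D+G)\rfloor)=h^0(\lfloor mD\rfloor)$ for all $m\ge1$.
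\end{enumerate}
\end{thm}

\section{A restriction theorem for pluricanonical forms}

We work in Setting \ref{setting}. At the generic point of a component of $S$, with local equation $z$, a section of $\sM_m(X,S+\Delta)$ can be written as $\sigma=u\,(dz/z\wedge\eta)^{\otimes m}$ with $u$ and $\eta$ regular. The restrictions of the forms $u\,\eta^{\otimes m}$ define an $m$-form $\Res\sigma$ on the normalization $S^\nu$ of $S$. The purpose of this section is to prove the following theorem.

\begin{thm}\label{restriction}
In Setting \ref{setting}, assume that $X$ is affine. For a global section $\sigma$ of $\sM_m(X,S+\Delta)$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $A_F(\Res\sigma)\ge k$ for every prime divisor $F$ over $S^\nu$.
\item There is a global section $\sigma'$ of $\sN^S_{m,k}(X,S+\Delta)$ such that $\Res\sigma'=\Res\sigma$.
\end{enumerate}
\end{thm}

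We begin with the step that will be iterated when $k=0$.

\begin{lem}\label{step}
Let $X$ be affine and irreducible, and let $Y_0\to X$ be a resolution. Let $\sigma\ne0$ be an $m$-form with a pole of order exactly $m$ along each component of $S$. Suppose that $A_F(\Res\sigma)\ge0$ for every prime divisor $F$ over $S^\nu$. Then there is an $m$-form $\sigma_1$ with the same residue such that
\[
A_E(\sigma_1)\ge\min\{A_E(\sigma),m\}
\]
for every prime divisor $E$ on $Y_0$, with strict inequality whenever $A_E(\sigma)<0$.
\end{lem}

\begin{proof}
Normalizing a projective closure of $X$, we obtain a normal projective variety $\overline X$ and an effective base point free Cartier divisor $H$ on it with support $\overline X\setminus X$. Choose a resolution $g:Y\to\overline X$ such that $g^{-1}(X)$ dominates $Y_0$, the strict transform $S_Y$ of the closure of $S$ is smooth, and $\Div_Y(\sigma)$ has simple normal crossing support.

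For a prime divisor $E\not\subseteq S_Y$ on $Y$, put $a_E:=A_E(\sigma)/m$ and
\[
\ell_E:=\begin{cases}\lfloor a_E\rfloor&\text{if }a_E\le0,\\ \lceil a_E\rceil-1&\text{if }a_E>0,\end{cases}
\qquad b_E:=\ell_E+1-a_E.
\]
Then $0\le b_E\le1$, and $b_E>0$ if $a_E\le0$. Both $\ell_E$ and $b_E$ vanish unless $E$ is a component of $\Div_Y(\sigma)$. Set $L:=\sum\ell_EE$ and $B:=\sum b_EE$. Since $\frac1m\Div_Y(\sigma)=L-B-S_Y$, we have
\[
L-S_Y\sim_\Q K_Y+B.
\]
Let $N:=\sum\max\{-\ell_E,0\}E$. Every component $E$ of $N$ has $a_E<0$, so $\Supp N\subseteq\Supp B$.

Let $E$ be a component of $N$ and $F$ a component of $E\cap S_Y$. By the normal crossing condition, $A_F(\Res\sigma)=A_E(\sigma)<0$. Our hypothesis then forces $g(F)\subseteq\Supp H$. Hence for large $j$ the divisor $L':=L+jg^*H$ restricts to an effective divisor on $S_Y$. Thus the constant function $1$ is a section of $\sO_{S_Y}(L')$. Let
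\[
\xi\in H^1(Y,\sO_Y(L'-S_Y))
\]
be the obstruction to lifting it to $H^0(Y,\sO_Y(L'))$.

The divisor $L'+N$ is effective, so $1$ does lift to $H^0(Y,\sO_Y(L'+N))$. Therefore $\xi$ maps to zero in $H^1(Y,\sO_Y(L'+N-S_Y))$. On the other hand, we have $L'-S_Y\sim_\Q K_Y+B+H'$ for a general member $H'\in|jg^*H|$, and Theorem \ref{injectivity} applies to $B+H'$. We conclude that $\xi=0$. So there is a rational function $u$ with $\Div_Y(u)+L'\ge0$ and $u|_{S_Y}=1$.

The form $\sigma_1:=u\sigma$ has the same residue as $\sigma$, and it satisfies the required inequality along $S_Y$. For any other prime divisor $E$ on $g^{-1}(X)$, we have
\[
A_E(\sigma_1)\ge A_E(\sigma)-\ell_E.
\]
If $A_E(\sigma)<0$, then $\ell_E<0$. If $0\le A_E(\sigma)\le m$, then $\ell_E=0$. If $A_E(\sigma)>m$, then $\ell_E=\lceil(A_E(\sigma)-m)/m\rceil\le A_E(\sigma)-m$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{restriction}]
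We may assume that $X$ is irreducible. Put $\epsilon:=k/m$, and fix a log resolution $g:Y\to X$ of $(X,S+\Delta)$ with $S_Y$ smooth.

Suppose that (b) holds. By Lemma \ref{resolution}, $\Res\sigma'$ is a section of $m(K_{S_Y}+B_\epsilon|_{S_Y})$. The pair $(S_Y,B_\epsilon|_{S_Y})$ is log smooth with coefficients at most $1-\epsilon$. Its log discrepancies are thus at least $\epsilon$, which gives (a).

Suppose now that (a) holds. Let $S_0$ be the sum of the components of $S$ on which $\Res\sigma$ vanishes. Replace $S$ by $S-S_0$ and $\Delta$ by $\Delta+(1-1/m)S_0$. Then $\sigma$ still satisfies the hypotheses. A solution $\sigma'$ of the new problem has zero residue along $S_0$, so it solves the old one. If $S=0$, we take $\sigma'=0$. Hence we may assume that $S\ne0$ and that $\sigma$ has a pole of order exactly $m$ along each component of $S$.

\medskip\noindent\emph{The case $k=0$.}
Apply Lemma \ref{step} with $Y_0=Y$. Membership in $\sM_m(X,S+\Delta)$ is expressed by lower bounds on $A_E$ for the prime divisors $E$ on $X$. These bounds are at most $m$ because $S+\Delta\ge0$. Hence $\sigma_1$ is again a section of $\sM_m(X,S+\Delta)$. The nonnegative integer
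\[
\sum_{E\subseteq Y}\max\{-A_E(\sigma),0\}
\]
strictly decreases when $\sigma$ is replaced by $\sigma_1$, unless it is already zero. Since the residue is unchanged, we may repeat the process. After finitely many steps we obtain a form $\sigma'$ with $A_E(\sigma')\ge0$ for all $E$ on $Y$. It satisfies (b) by Lemma \ref{resolution}.

\medskip\noindent\emph{The case $k>0$.}
Write $B:=B_\epsilon$, so that $(Y,S_Y+B)$ is plt. Since $X$ is affine and $g$ is an isomorphism over the generic points of $S$, there is an effective divisor $G\sim S_Y$ containing no component of $S_Y$. The pair $(Y,(1-\delta)S_Y+\delta G+B)$ is klt for small rational $\delta>0$. By Theorem \ref{mmp}, some $(K_Y+S_Y+B)$-MMP over $X$ therefore ends with a $\Q$-factorial pair $(Z,S_Z+B_Z)$ such that $K_Z+S_Z+B_Z$ is nef over $X$.

No component of $S_Y$ is contracted, since none is exceptional over $X$. Hence $(Z,S_Z+B_Z)$ is plt, and $S_Z$ is normal by \cite[Proposition 5.51]{KM}. Consider the integral Weil divisor
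\[
D:=\Div_Z(\sigma)+m(S_Z+B_Z)\sim m(K_Z+S_Z+B_Z).
\]
Its support contains no component of $S_Z$.

\begin{claim}
The $\Q$-divisor $D|_{S_Z}$ is effective.
\end{claim}

Let $F$ be a prime divisor on $S_Z$. If no component of $D$ with negative coefficient contains $F$, then $D$ is effective near the generic point of $F$, and there is nothing to prove. Suppose that $F$ lies on a component $E$ with negative coefficient. Since $\sigma$ is a section of $\sM_m(X,S+\Delta)$, either $E$ is exceptional over $X$ or its coefficient in $\Delta$ exceeds $1-\epsilon$. In both cases its coefficient in $B_Z$ is $1-\epsilon$.

By the formula for the different of a plt pair \cite[16.6, 16.7]{Kol92}, there is an integer $r\ge1$ such that the coefficient of $F$ in $\Diff_{S_Z}(B_Z)$ is at least
\[
1-\frac1r+\frac{1-\epsilon}{r}\ge1-\epsilon.
\]
The definition of the different \cite[Section 4.1]{Kol13} gives
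\[
D|_{S_Z}=\Div_{S_Z}(\Res\sigma)+m\Diff_{S_Z}(B_Z).
\]
As $F$ is a prime divisor over $S^\nu$, condition (a) says that $\ord_F(\Res\sigma)\ge-m(1-\epsilon)$. The claim follows.

\medskip
Take a log resolution $p:V\to Z$ of $Z$ and the supports of $S_Z$, $B_Z$ and $D$. Write
\[
K_V+S_V+\Gamma=p^*(K_Z+S_Z+B_Z),
\]
where $S_V$ is the strict transform of $S_Z$. All coefficients of $\Gamma$ are less than one. Set $L:=\lceil p^*D-\Gamma\rceil$ and $\Phi:=L-(p^*D-\Gamma)$. Then
\[
L-S_V\sim_\Q K_V+\Phi+(m-1)p^*(K_Z+S_Z+B_Z).
\]
The divisor $\Phi$ has simple normal crossing support and coefficients in $[0,1)$. The last term is nef over $X$, and it is big over $X$ because $V\to X$ is birational. Since $X$ is affine, Kawamata--Viehweg vanishing gives $H^1(V,\sO_V(L-S_V))=0$.

By the claim and the normal crossing condition, every component of $p^*D$ that meets $S_V$ has nonnegative coefficient. Hence $L|_{S_V}\ge0$, and the constant function $1$ on $S_V$ lifts to some $u\in H^0(V,\sO_V(L))$. We have $p_*L=\lceil D-B_Z\rceil=D$. So $\sigma':=u\sigma$ is a section of $m(K_Z+S_Z+B_Z)$ with the same residue as $\sigma$. Discrepancies do not decrease along the MMP \cite[Lemma 3.38]{KM}, so $\sigma'$ is also a section of $m(K_Y+S_Y+B)$. It satisfies (b) by Lemma \ref{resolution}.
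\end{proof}

As a first consequence, we obtain inversion of adjunction for each $m$ and $k$ separately.

\begin{cor}\label{inversion}
In Setting \ref{setting}, assume that $S$ or $m(K_X+S+\Delta)$ is Cartier. Then $\sQ^S_{m,k}(X,S+\Delta)$ vanishes near $S$ if and only if every local section of $\sM_m(X,S+\Delta)$ satisfies condition \textup{(a)} of Theorem \ref{restriction}.
\end{cor}

\begin{proof}
The ``only if'' part is the implication (b)$\Rightarrow$(a). Under either assumption, the kernel of $\Res$ on $\sM_m$ is $\sO_X(-S)\cdot\sM_m$. If (a) always holds, then $\sM_m=\sN^S_{m,k}+\sO_X(-S)\cdot\sM_m$, and Nakayama's lemma applies.
\end{proof}

\begin{rem}
When $k=0$ and $m(K_X+S+\Delta)$ is Cartier, Corollary \ref{inversion} is Kawakita's theorem \cite{Kwk} for $\Q$-divisors.
\end{rem}

\section{Deformations of local plurigenera}

In this section we prove Theorem A. We fix a family of pairs $f:(X,\Delta)\to T$ and integers $m\ge1$ and $0\le k\le m$ such that $m\Delta$ is integral.

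\begin{lem}\label{generic}
If $T$ is smooth and irreducible, then $\sQ_{m,k}(X,\Delta)|_{X_t}\cong\sQ_{m,k}(X_t,\Delta_t)$ for all $t$ in a dense open subset of $T$.
\end{lem}

\begin{proof}
We shrink $T$ freely. A trivialization of $\omega_T$ identifies $m$-forms on $X$ with relative $m$-forms, which can be restricted to the fibers. We may assume that $(X^\nu)_t$ is the normalization of $X_t$. We may also assume that $\Delta^\nu$ restricts to $(\Delta_t)^\nu$, since both are determined by the poles of a local generator of $\omega_{U/T}^{\otimes m}(m\Delta)$. Hence we can replace $(X,\Delta)$ by $(X^\nu,\Delta^\nu)$.

Let $g:Y\to X$ be a log resolution. By generic smoothness, we may assume that it restricts to a log resolution of each fiber, compatibly with \eqref{B}. Lemma \ref{resolution} and generic base change then give $\sN_{m,k}(X,\Delta)|_{X_t}\cong\sN_{m,k}(X_t,\Delta_t)$ for general $t$.

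The reflexive sheaf $\sM_m(X,\Delta)$ is locally the kernel of a map of free modules of finite rank. By generic flatness, so is its restriction to a general fiber. This restriction is thus reflexive. It agrees with $\sM_m(X_t,\Delta_t)$ in codimension one, hence everywhere. Taking cokernels proves the lemma.
\end{proof}

The next proposition is where the restriction theorem is used.

\begin{prop}\label{specialization}
Suppose that $T$ is a smooth irreducible curve, and let $0\in T$. After shrinking $T$ around $0$, there is a coherent sheaf $\sQ$ on $X$ such that
\[
\sQ|_{X_t}\cong\sQ_{m,k}(X_t,\Delta_t)\quad(t\ne0),\qquad \sQ|_{X_0}\hookrightarrow\sQ_{m,k}(X_0,\Delta_0).
\]
\end{prop}

\begin{proof}
We may assume that $0$ is the divisor of a function $\tau$ on $T$. Let $\nu:X^\nu\to X$ be the normalization, and put $S:=\Div_{X^\nu}(\tau)$. The morphism $f$ is smooth at the generic points of $X_0$. Hence $S$ is reduced, it has no common component with $\Delta^\nu$, and $S\to X_0$ is finite and birational. In particular $S^\nu=(X_0)^\nu$. Set
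\[
\sM:=\nu_*\sM_m(X^\nu,S+\Delta^\nu),\qquad \sN:=\nu_*\sN^S_{m,k}(X^\nu,S+\Delta^\nu),\qquad \sQ:=\sM/\sN.
\]
The assertion for $t\ne0$ follows from Lemma \ref{generic}.

We check that $\Res$ maps $\sM$ into $\sM_m(X_0,\Delta_0)$. This is a condition along the prime divisors of $(X_0)^\nu$, whose generic points lie over $U$. Let $\theta$ be a local generator of the invertible sheaf $\omega_U(U_0)^{\otimes m}(m\Delta)$. Then $\theta$ generates $\sM$ over $\nu_*\sO_{X^\nu}$. By adjunction, $\Res\theta$ generates $\omega_{U_0}^{\otimes m}(m\Delta_0)$, so it is a section of $\sM_m(X_0,\Delta_0)$. For a regular function $h$ on $X^\nu$, we have $\Res(h\theta)=h|_{S^\nu}\Res\theta$, which is again such a section.

We thus have an $\sO_X$-linear map $\Res:\sM\to\sM_m(X_0,\Delta_0)$ with kernel $\tau\sM$. Theorem \ref{restriction}, applied over the affine open subsets of $X$, says that
\[
\Res^{-1}\bigl(\sN_{m,k}(X_0,\Delta_0)\bigr)=\sN+\tau\sM.
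\]
Therefore $\sQ|_{X_0}=\sM/(\sN+\tau\sM)$ injects into $\sQ_{m,k}(X_0,\Delta_0)$.
\end{proof}

We also need a standard fact on Hilbert--Samuel functions.

\begin{lem}\label{HS}
Let $\sF$ be a coherent sheaf on $X$. For $x\in X$, let $h_x(j)$ be the length of $\sF|_{X_{f(x)}}\otimes\sO_X/\m_x^j$. Then $x\mapsto h_x$ is constructible, and $x\mapsto h_x(j)$ is upper semicontinuous for each $j$.
\end{lem}

\begin{proof}
Let $V\subseteq X$ be an integral closed subscheme. Let $I$ be the ideal of the diagonal section of $V\times_TX\to V$, and let $\sF'$ be the pullback of $\sF$ to $V\times_TX$. For $x\in V$, the number $h_x(j)$ is the dimension of the fiber at $x$ of the coherent $\sO_V$-module $\sF'/I^j\sF'$. This gives the semicontinuity. By generic freeness for $\bigoplus_jI^j\sF'/I^{j+1}\sF'$, all these modules are locally free over a single dense open subset of $V$. Constructibility follows by Noetherian induction.
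\end{proof}

\begin{thm}\label{usc}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The function $x\mapsto p_{m,k}(X_{f(x)},\Delta_{f(x)};x)$ is constructible and upper semicontinuous. In particular, the union $W$ of the supports of the sheaves $\sQ_{m,k}(X_t,\Delta_t)$ is closed in $X$.
\item Suppose that $W$ is proper over $T$. Let $\mathcal H$ be a line bundle on $X$ whose restriction to $W$ is ample over $T$. Then the polynomial
\[
P_t(j):=\chi\bigl(X_t,\sQ_{m,k}(X_t,\Delta_t)\otimes\mathcal H^{\otimes j}\bigr)
\]
is a constructible and upper semicontinuous function of $t$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{generic} and Noetherian induction, $T$ has a finite partition into smooth locally closed subsets, over each of which the sheaves $\sQ_{m,k}(X_t,\Delta_t)$ are the fibers of one coherent sheaf. The functions in (1) and (2) are therefore constructible, by Lemma \ref{HS} and by generic flatness, respectively. The semicontinuity of a constructible function can be tested on smooth pointed curves. After base change, we may thus assume that we are in the situation of Proposition \ref{specialization}.

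(1) We are given a section $t\mapsto x_t$ of $f$, and we must compare the value at $x_0$ with the value at a general $x_t$. By Lemma \ref{HS}, the Hilbert--Samuel function of $\sQ|_{X_t}$ at $x_t$ is independent of general $t$, and it is bounded above by that of $\sQ|_{X_0}$ at $x_0$. The same inequality follows for the pairs $(\dim,e)$. This pair does not increase on passing to a submodule. Hence Proposition \ref{specialization} gives
\[
p_{m,k}(X_t,\Delta_t;x_t)\le p_{m,k}(X_0,\Delta_0;x_0).
\]

(2) The support of $\sQ$ is contained in $W$. Let $\sQ'$ be the quotient of $\sQ$ by its $\sO_T$-torsion. It is flat over $T$, so for general $t$ the Hilbert polynomial of $\sQ'|_{X_0}$ is $P_t$. Now $\sQ'|_{X_0}$ is a quotient of $\sQ|_{X_0}$, which is a subsheaf of $\sQ_{m,k}(X_0,\Delta_0)$. Thus $P_t\le P_0$.
\end{proof}

\begin{cor}\label{sum}
If $W$ is finite over $T$, then the function
\[
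t\longmapsto\sum_{x\in X_t}\operatorname{length}\sQ_{m,k}(X_t,\Delta_t)_x
\]
is upper semicontinuous.
\end{cor}

\begin{proof}
Apply Theorem \ref{usc} (2) with $\mathcal H=\sO_X$.
\end{proof}

Finally, we show that the range of $k$ cannot be enlarged.

\begin{eg}\label{sharp}
Let $X$ be a normal surface and $\Delta=0$. For $k\le m$, the inequality $A_E(\sigma)\ge k$ is automatic along non-exceptional divisors. We extend the definition to $k>m$ by imposing it only along exceptional ones. For $k>2m$ this forces $\sigma$ to vanish at every smooth point, so the only range of interest is $k=m+j$ with $1\le j\le m$. In this range $\sQ_{m,k}$ vanishes at smooth points.

Let $x$ be a Du Val singularity, with exceptional curves $E_i$ on its minimal resolution. This resolution is crepant, and $A_E(\sigma)\ge2m$ for every divisor $E$ that is exceptional over it. Hence
\[
(\sQ_{m,m+j})_x\cong\sO_{X,x}/\{h\mid\ord_{E_i}(h)\ge j\text{ for all }i\}.
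\]
For a singularity of type $A_r$ the fundamental cycle is reduced, so this ideal is $\m_x^j$, of colength $j^2$. The family $xy=z^2(z-t)^2$ deforms an $A_3$ point to two $A_1$ points. The total length is $j^2$ for $t=0$ and $2j^2$ for $t\ne0$. Thus Theorem \ref{usc} (2) fails for every $k$ with $m<k\le2m$.

Part (1) fails as well, for $k=m+2$ and $m\ge2$. Every coefficient of the fundamental cycle of $E_8$ is at least two, so the length at an $E_8$ point is $1$. The family $x^2+y^3+z^5+tyz=0$ deforms this point to an $A_1$ point at the origin, where the length is $4$.
\end{eg}

\section{Deformations of valuatively klt and slc singularities}\label{section ld}

By Theorem \ref{usc} and Lemma \ref{ld vs Q}, the locus where $\ld_x<\epsilon$ is a countable union of closed subsets. To see that it is closed, we show that $\ld_x$ is constructible. We do this by expressing it through derivatives of volumes of log smooth pairs.

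\begin{lem}\label{derivative}
Let $(Y,B)$ be projective and log smooth over a smooth irreducible variety $T$, with irreducible $n$-dimensional fibers, where $B$ is a $\Q$-divisor with coefficients in $[0,1]$. Let $G$ be a reduced divisor contained in $\Supp B$, let $H$ be a base point free divisor on $Y$, and put $D_t:=K_{Y_t}+B_t+H|_{Y_t}$. Then the validity of the following condition is independent of $t\in T$:
\begin{itemize}
\item[$(\star)$] $D_t$ is big, and $H^0(Y_t,mD_t)=H^0(Y_t,m(D_t+lG_t))$ for all integers $l,m\ge1$ with $mB$ integral.
\end{itemize}
\end{lem}

\begin{proof}
Put $v_t(s):=\vol(D_t+sG_t)$, and choose $c>0$ such that $B-cG\ge0$. Given $t_0\in T$, a general member $H'\in|H|$ makes $(Y,B+H')$ log smooth over a neighborhood of $t_0$. By Theorem \ref{volumes} (1), $v_t(s)$ is locally constant in $t$, hence constant, for every rational $s\in[-c,0]$. In particular, the bigness of $D_t$ is independent of $t$, and we may assume it.

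By Theorem \ref{volumes} (3), condition $(\star)$ means that $v_t$ is constant on $[0,\infty)$. The function $v_t^{1/n}$ is nondecreasing. By Theorem \ref{volumes} (2), it is concave and differentiable on an open interval containing $[0,\infty)$. So it is constant on $[0,\infty)$ if and only if $v_t'(0)=0$. This derivative can be computed from the left, and is therefore independent of $t$.
\end{proof}

\begin{prop}\label{constructible}
For every family of pairs $f:(X,\Delta)\to T$, the function $x\mapsto\ld_x(X_{f(x)},\Delta_{f(x)})$ is constructible.
\end{prop}

\begin{proof}
By Noetherian induction and Chevalley's theorem, we may assume that $T$ is smooth, affine and irreducible. We may also shrink $T$ and replace it by finite \'etale covers. The question is local on $X$. Taking the minimum over the fibers of a finite surjective morphism preserves constructibility, so we may normalize as in Lemma \ref{generic} and treat one component at a time. We can thus assume that $X$ is affine and normal, with normal irreducible fibers.

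Let $\overline X$ be the normalization of the closure of $X$ in a projective space over $T$. It carries an effective Cartier divisor $H$ with support $\overline X\setminus X$, which is base point free and ample over $T$. Let $\overline\Delta$ be the closure of $\Delta$, and let $g:Y\to\overline X$ be a log resolution of $(\overline X,\overline\Delta)$. Denote by $E_1,\dots,E_r$ the $g$-exceptional prime divisors and the strict transforms of the components of $\overline\Delta$. Changing $T$ again, we may assume the following.
\begin{itemize}
\item The pair $(Y,\sum E_i)$ is log smooth over $T$, and all $Y_t$ and $E_{i,t}$ are irreducible.
\item Each $\overline X_t$ is normal, and $g_t$ is a log resolution of $(\overline X_t,\overline\Delta_t)$. Its exceptional divisors are the $E_{i,t}$ with $E_i$ exceptional.
\end{itemize}

For $x\in X$, put $J(x):=\{i\mid x\in g(E_i)\}$ and $t:=f(x)$. The function $J$ is constructible. So it suffices to show that, for each rational $\epsilon\in[0,1)$, the validity of $\ld_x(X_t,\Delta_t)\ge\epsilon$ depends only on $J(x)$.

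If some non-exceptional $E_i$ with $i\in J(x)$ has coefficient greater than $1-\epsilon$ in $\Delta$, then the inequality fails. Assume that this does not happen. Let $B:=B_\epsilon$ be the divisor \eqref{B} on $Y$, and let $G$ be the sum of the exceptional $E_i$ with $i\in J(x)$. Since $\epsilon<1$, we have $G\subseteq\Supp B$. Put $D_{j,t}:=K_{Y_t}+B_t+jg_t^*H_t$, which is big for large $j$. By Lemma \ref{derivative}, it remains to prove the following.

\begin{claim}
We have $\ld_x(X_t,\Delta_t)\ge\epsilon$ if and only if $D_{j,t}$ and $G_t$ satisfy $(\star)$ for all large $j$.
\end{claim}

Suppose that $\ld_x(X_t,\Delta_t)\ge\epsilon$. Let $\sigma$ be a section of $m(D_{j,t}+lG_t)$, viewed as an $m$-form. On $X_t$ we have $\Div(\sigma)+m\Delta_t\ge0$. The center of each component $E$ of $G_t$ contains $x$, so $A_E(\sigma)\ge m\epsilon$. Hence $\sigma$ is a section of $mD_{j,t}$.

Conversely, suppose that $(\star)$ holds for all large $j$. Let $m$ be sufficiently divisible, and let $\sigma$ be a global section of $\sM_m(X_t,\Delta_t)$. Choose a regular function $h$ on $X_t$ with $h(x)\ne0$ that vanishes on $g(E_i)\cap X_t$ for every $i\notin J(x)$. Take $N$ large, and then $j$ and $l$ large. Then $h^N\sigma$ is a section of $m(D_{j,t}+lG_t)$, hence of $mD_{j,t}$. As $h(x)\ne0$, Lemma \ref{resolution} shows that $\sigma\in\sN_{m,m\epsilon}(X_t,\Delta_t)_x$. Since $X_t$ is affine, this means that $\sQ_{m,m\epsilon}(X_t,\Delta_t)_x=0$. The claim now follows from Lemma \ref{ld vs Q}.
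\end{proof}

\begin{cor}\label{lsc}
For every family of pairs $f:(X,\Delta)\to T$, the function $x\mapsto\ld_x(X_{f(x)},\Delta_{f(x)})$ is lower semicontinuous and takes finitely many values. In particular, the points at which the fibers are valuatively klt \textup(resp.\ valuatively slc\textup) form an open subset of $X$. If $f$ is proper, then the points $t$ such that $(X_t,\Delta_t)$ is valuatively klt \textup(resp.\ valuatively slc\textup) form an open subset of $T$.
\end{cor}

\begin{proof}
The function takes finitely many values by Proposition \ref{constructible}. It therefore suffices to show that the set $W_\epsilon$ where it is less than $\epsilon$ is closed for every rational $\epsilon\in[0,1]$.

By Lemma \ref{ld vs Q} and Theorem \ref{usc} (1), $W_\epsilon$ is a countable union of closed subsets of $X$. By Proposition \ref{constructible}, it is also a finite union of irreducible locally closed subsets $V$. Since $\C$ is uncountable, each $V$ lies in one of the countably many closed subsets. So the closure of $V$ lies in $W_\epsilon$, and $W_\epsilon$ is closed. The remaining assertions follow from Lemma \ref{ld vs Q} and the fact that a proper morphism is closed.
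\end{proof}

\end{document}
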